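\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\prop}{\operatorname{prop}}

\begin{document}
\title[Box spaces and the $\ell^p$ coarse Baum-Connes conjecture]{A short proof that expanding box spaces of hyperbolic groups violate the $\ell^p$ coarse Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Nowak proved that, for $1<p<\infty$, a non-compact ghost idempotent over a box space of a hyperbolic group gives a class outside the image of the $\ell^p$ coarse Baum-Connes assembly map. We give an elementary proof based on one explicit involution. It needs neither the Baum-Connes conjecture for groups nor an index theorem, and it applies to all groups with the $p$-operator norm localization property.
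\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coarse Baum-Connes conjecture \cite{Roe93} predicts that the $K$-theory of the Roe algebra of a bounded geometry metric space is computed by an assembly map from the $K$-homology of its Rips complexes. It is true for spaces that coarsely embed into Hilbert space \cite{Yu00}. The first bounded geometry counterexamples were expanders, found by Higson \cite{Hig} and by Higson, Lafforgue and Skandalis \cite{HLS}. The Roe algebra of an expander contains a Kazhdan projection, which is non-compact and yet is a ghost, meaning that it is locally invisible at infinity. For suitable expanders its class is not in the image of the assembly map.

There are two established ways to prove this. Both lift operators to a covering space, where ghosts disappear, and both must then show that a class coming from $K$-homology survives the lifting. The first compares a trace downstairs with a trace upstairs by means of Atiyah's $L^2$-index theorem \cite{At76}. It is due to Higson and was developed by Willett and Yu; see \cite[Section 6]{WY12} and \cite[Section 13.3]{WY20}. The index theorem is needed there for arbitrary $K$-homology classes, and requires a separate argument, for instance through acyclic groups \cite{CM} or a Chern character \cite{KP}. The second way uses injectivity of a Baum-Connes assembly map upstairs, as in \cite{HLS}.

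Chung and Nowak \cite{CN} took the second way to obtain counterexamples for Roe algebras on $\ell^p$. Their proof combines work of Lafforgue \cite{Laf}, Mineyev-Yu \cite{MY} and Liao-Yu \cite{LY} with an induction isomorphism for localization algebras and a finite model of the classifying space for proper actions. The recent treatment of maximal $L^p$ assembly maps in \cite{LiYu} rests on the same argument.

Here we replace this step by a computation with matrices. The idea is as follows. Let $\lambda$ be the regular representation of the covering group. The virtual flat bundle $1-\lambda$ over a finite Rips complex is trivial on the star of each vertex, so the tensor product of one copy for each vertex is trivial everywhere. Twisting by this product therefore annihilates the image of the assembly map. On the other hand, every term in the expansion of the product, except for the leading $1$, is a sum of regular representations and kills ghosts. So the twist leaves a ghost unchanged. In the proof no bundles appear: the trivialization is the involution \eqref{eq:gamma}, and we check its properties directly.

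Several ideas are borrowed. The lifting of operators and its effect on ghosts come from \cite{Hig,GWY,CTWY,WY12}, and from \cite{CN} for $\ell^p$. The nilpotence of virtual bundles of rank zero is classical \cite{At67}, as is the Clifford formula for their products \cite{ABS}, which we write with Jordan-Wigner matrices. Antonini, Azzali and Skandalis \cite{AAS} used the absorption property of $\lambda$ in connection with Atiyah's theorem, which they view as a triviality statement for a flat bundle. Our contribution is to combine nilpotence with absorption so that no index theorem is needed.

Apart from basic facts about $K_0$, we use the finite asymptotic dimension of hyperbolic groups \cite{Roe05}. The Cheeger inequality and the Riesz-Thorin theorem enter only to construct the Kazhdan projection. The result is the following theorem of \cite{CN}.

\begin{theorem}\label{thm:intro}
Let $1<p<\infty$, and let $\square G=\bigsqcup_i G/N_i$ be the box space of a hyperbolic group $G$ along a decreasing sequence of finite index normal subgroups with trivial intersection. Then the image of the $\ell^p$ coarse Baum-Connes assembly map does not contain the class of any non-compact ghost idempotent in $B^p(\square G)$. In particular, if $\square G$ is an expander, it does not contain the class of the Kazhdan projection.
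\end{theorem}

The introduction of \cite{CN} lists three conditions that together can replace hyperbolicity. Our proof needs only the first, the $p$-operator norm localization property. For example, it covers box spaces of every finitely generated group of finite asymptotic dimension.

\section{The $\ell^p$ coarse Baum-Connes assembly map}

Fix $p\in(1,\infty)$. We identify $\ell^p(I)\otimes\ell^p(J)$ with $\ell^p(I\times J)$, so that $\|a\otimes b\|=\|a\|\|b\|$ for operators $a,b$. We write $\chi_F$ for multiplication by the characteristic function of $F$, and $A^+$ for the unitization of a Banach algebra $A$.

We use the following standard facts \cite[Sections 4 and 5]{Bl}. Two idempotents are similar if they are homotopic, or if they are sufficiently close in terms of a bound on their norms. A bounded trace on a unital Banach algebra induces a homomorphism from $K_0$ to $\CC$. Finally, $K_0$ is continuous for increasing unions of closed subalgebras.

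\subsection{Roe algebras and localization algebras}

The definitions are those of \cite{CN}, which follow \cite{Yu97}.

\begin{definition}
Let $Y$ be a proper metric space with a countable dense subset $Z$. The propagation of a bounded operator $T=(T_{z,w})$ on $\ell^p(Z,\ell^p)$ is $\prop(T)=\sup\{d(z,w):T_{z,w}\neq0\}$. Let $\CC^p[Y]$ consist of the operators of finite propagation whose entries are compact and which have only finitely many nonzero entries over each bounded set. Its norm closure is the Roe algebra $B^p(Y)$.

The localization algebra $B^p_L(Y)$ is the completion, in the supremum norm, of the bounded uniformly continuous functions $f:[0,\infty)\to\CC^p[Y]$ with $\prop(f(t))\to0$ as $t\to\infty$.
\end{definition}

The following estimate is standard.

\begin{lemma}\label{lem:comm}
If $h$ is a bounded real $1$-Lipschitz function on $Y$ and $\prop(T)\leq\varepsilon$, where $\varepsilon>0$, then $\|[h,T]\|\leq4\varepsilon\|T\|$.
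\end{lemma}

\begin{proof}
Let $\chi_k$ correspond to the set $\{k\varepsilon\leq h<(k+1)\varepsilon\}$, and put $h'=\sum_kk\varepsilon\chi_k$. Then $\|h-h'\|\leq\varepsilon$. Since $\chi_kT\chi_l=0$ for $|k-l|\geq2$,
\[ [h',T]=\varepsilon\sum_k\chi_{k+1}T\chi_k-\varepsilon\sum_k\chi_{k-1}T\chi_k. \]
In each sum the terms have disjoint domains and disjoint ranges, so each sum has norm at most $\|T\|$.
\end{proof}

\subsection{The assembly map of a box space}

From now on $G$ is a finitely generated group with a left invariant word metric, and $N_1\supseteq N_2\supseteq\cdots$ are finite index normal subgroups with trivial intersection. Give $X_i=G/N_i$ the quotient metric. The box space $X=\square G=\bigsqcup_iX_i$ carries a metric extending these, with $d(X_i,X_j)\geq i+j$ for $i\neq j$. Closed balls $B(x,r)$ of a given radius in $X$ have uniformly bounded cardinality.

For $R>0$, the Rips complex $P_R(X)$ is the set of non-negative unit vectors $z=(z_u)\in\ell^2(X)$ whose support has diameter at most $R$. It has the length metric induced by the spherical metric on its simplices, with different components at infinite distance. Thus $\|z-w\|_2\leq d(z,w)$, and the coordinate functions $h_u(z)=z_u$ are $1$-Lipschitz.

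For each $z$ choose a vertex $v(z)\in X$ at which $z$ has its largest coordinate. If $d(z,w)\leq1$, then the supports of $z$ and $w$ meet, so $d(v(z),v(w))\leq2R$. Hence $v:P_R(X)\to X$ is a coarse map. Let $Z\subseteq P_R(X)$ be countable and dense. Each set $Z_x=Z\cap v^{-1}(x)$ is bounded and nonempty. Choosing bijections $Z_x\times\NN\to\NN$, we identify
\[ \ell^p(Z,\ell^p)=\bigoplus_{x\in X}\ell^p(Z_x,\ell^p)=\ell^p(X,\ell^p). \]
This makes $B^p(P_R(X))$ a subalgebra of $B^p(X)$. The inclusion induces the usual map on $K$-theory, which is independent of the isometry chosen to cover $v$ (cf.\ \cite[Section 2.1]{ZZ}). The assembly map
\[ \mu:\lim_{R\to\infty}K_*(B^p_L(P_R(X)))\to K_*(B^p(X)) \]
is induced by the homomorphisms $f\mapsto f(0)\in B^p(X)$.

Under this identification, $h_u$ commutes with $\chi_x$. For $T\in\CC^p[P_R(X)]$ with $\prop(T)\leq1$ we have
\begin{equation}\label{eq:supports}
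\chi_xh_u=0\ \text{ if }d(x,u)>R,\qquad \chi_xT\chi_y=0\ \text{ if }d(x,y)>2R.
\end{equation}

\section{Norm localization and a twisted lifting homomorphism}

\subsection{Norm localization}

We need only the following form of the property introduced in \cite{CTWY} for $p=2$. It is the version of \cite{CN} for the counting measure.

\begin{definition}\label{def:onl}
The group $G$ has the $p$-operator norm localization property if there is $C$ such that, for each $r$, there is $D$ with
\[ \|S\|\leq C\sup_{g\in G}\|S\chi_{B(g,D)}\| \]
for all bounded operators $S$ on $\ell^p(G,\ell^p)$ of propagation at most $r$.
\end{definition}

\begin{lemma}\label{lem:onl}
Groups of finite asymptotic dimension, and in particular hyperbolic groups, have this property.
\end{lemma}

\begin{proof}
Asymptotic dimension at most $n$ means that for each $r$ there are a number $D$ and a partition $G=U_0\sqcup\dots\sqcup U_n$ such that each $U_k$ is a union of pieces $F$ of diameter at most $D$ at mutual distance greater than $2r$. If $\prop(S)\leq r$, the operators $S\chi_F$ for the pieces of $U_k$ have disjointly supported ranges. So $\|S\chi_{U_k}\|=\sup_F\|S\chi_F\|$, and we may take $C=n+1$. Hyperbolic groups have finite asymptotic dimension by \cite{Roe05}.
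\end{proof}

\emph{We assume from now on that $G$ has this property, with constant $C$.}

\subsection{Twisting by a representation}

Choose a representative $\hat x\in G$ for each $x\in X_i$. For $x,y\in X_i$ choose $c(x,y)\in N_i$ with $d(\hat x,c(x,y)\hat y)=d(x,y)$. Given $r$, we have for all large $i$
\begin{equation}\label{eq:cocycle}
c(x,y)c(y,u)=c(x,u)\qquad\text{whenever }d(x,y)\leq r,\ d(y,u)\leq r.
\end{equation}
Indeed, both sides move $\hat u$ to within $2r$ of $\hat x$. But for large $i$ the nontrivial elements of $N_i$ have length greater than $4r$, so by normality they move every point of $G$ by more than $4r$.

For $T\in B^p(X)$ put $T_i=\chi_{X_i}T\chi_{X_i}$. This lies in the algebra $\cK_i$ of compact operators on $\ell^p(X_i,\ell^p)$. If $\rho$ is a permutation representation of $N_i$ on $\ell^p(W)$, put
\[ T^\rho=\sum_{x,y\in X_i}\chi_xT\chi_y\otimes\rho(c(x,y)). \]
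By \eqref{eq:cocycle}, if $S,T\in\CC^p[X]$, then for all large $i$ and all $\rho$
\begin{equation}\label{eq:mult}
(ST)_i=S_iT_i,\qquad (ST)^\rho=S^\rho T^\rho.
\end{equation}
For the left regular representation $\lambda=\lambda_i$ of $N_i$, the operator $T^\lambda$ is the usual lift of $T_i$ to $G$.

\begin{lemma}\label{lem:lift}
For each $T\in\CC^p[X]$ there is $D$ such that, for all large $i$,
\[ \|T^{\lambda_i}\|\leq C\max_{x\in X_i}\|T\chi_{B(x,D)}\|. \]
\end{lemma}

\begin{proof}
Let $r=\prop(T)$, and take $D$ from Definition \ref{def:onl}. Identify $X_i\times N_i$ with $G$ by $(x,n)\mapsto n^{-1}\hat x$. The entry of $T^\lambda$ in row $(x,c(x,y)n)$ and column $(y,n)$ is $T_{x,y}$, and all other entries vanish. These two points of $G$ are at distance $d(x,y)$, so $\prop(T^\lambda)\leq r$. Moreover $\pi_*T^\lambda\xi=T_i\pi_*\xi$ for finitely supported $\xi$, where $\pi_*$ sums over the fibres of $\pi:G\to X_i$.

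For large $i$, the map $\pi$ is injective on all balls of radius $D+r$. If $\xi$ is supported in $B(g,D)$, then $\pi_*$ preserves the norms of $\xi$ and $T^\lambda\xi$. Hence $\|T^\lambda\xi\|\leq\|T\chi_{B(\pi(g),D)}\|\|\xi\|$, and Definition \ref{def:onl} gives the claim.
\end{proof}

\subsection{The lifting homomorphism}

Fix $i$. For $n\in N_i$, consider the following isometries of $\ell^p(N_i)\oplus\ell^p(N_i)=\ell^p(\{0,1\}\times N_i)$:
\[
\kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\theta(n)=\begin{pmatrix}1&0\\0&\lambda(n)\end{pmatrix},\qquad
s(n)=\begin{pmatrix}0&\lambda(n)^{-1}\\ \lambda(n)&0\end{pmatrix}.
\]
Order the set $X_i$ and take one copy of this space for each $u\in X_i$. Their tensor product is $\ell^p(W_i)$, where $W_i=(\{0,1\}\times N_i)^{X_i}$. On it define
\begin{gather*}
\sigma=\kappa\otimes\dots\otimes\kappa,\qquad \rho_i(n)=\theta(n)\otimes\dots\otimes\theta(n),\\
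s_u(n)=\kappa\otimes\dots\otimes\kappa\otimes s(n)\otimes1\otimes\dots\otimes1,
\end{gather*}
with $s(n)$ in position $u$. The matrix $\kappa$ commutes with $\theta(n)$ and anticommutes with $s(n)$. Also $s(n)^2=1$ and $\theta(n)s(n')=s(nn')\theta(n)$. Therefore, for all $n,n'\in N_i$ and $u\neq u'$,
\begin{gather}
s_u(n)^2=1,\qquad s_u(n)s_{u'}(n')=-s_{u'}(n')s_u(n),\qquad \sigma s_u(n)=-s_u(n)\sigma,\label{eq:clifford}\\
\rho_i(n)s_u(n')=s_u(nn')\rho_i(n).\label{eq:cov}
\end{gather}
Let $E_\pm=(1\pm\sigma)/2$. These are coordinate projections commuting with $\rho_i$. Let $E_0$ be the coordinate projection onto $(\{0\}\times N_i)^{X_i}$. Then $E_+E_0=E_0$ and $E_-E_0=0$.

All these operators are matrices of size $2^{|X_i|}$ over the group ring of $N_i^{X_i}$. Let $\cM_i$ be the closure of this matrix algebra in $B(\ell^p(W_i))$, and let $A_i$ be the closed linear span of the operators $a\otimes b$ with $a\in\cK_i$ and $b\in\cM_i$. Let
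\[ \cQ=\prod_iA_i\Big/\bigoplus_iA_i \]
be the algebra of bounded sequences modulo null sequences. Its norm is $\limsup_i\|a_i\|$. By \eqref{eq:mult} and continuity,
\[ \Psi:B^p(X)\to\cQ,\qquad\Psi(T)=[(T_i\otimes E_0)_i], \]
is a contractive homomorphism.

\begin{definition}
An operator $q\in B^p(X)$ is a ghost if, for every $D$, we have $\|q\chi_{B(x,D)}\|\to0$ as $x\to\infty$ in $X$.
\end{definition}

\begin{proposition}\label{prop:Phi}
The formula $\Phi(T)=[(T^{\rho_i})_i]$ for $T\in\CC^p[X]$ extends to a bounded homomorphism $\Phi:B^p(X)\to\cQ$. If $q$ is a ghost, then $\Phi(q)=\Psi(q)$.
\end{proposition}

\begin{proof}
The representation $\rho_i$ comes from an action of $N_i$ on $W_i$ that fixes $(\{0\}\times N_i)^{X_i}$ pointwise and is free on the complement. Thus $T^{\rho_i}$ is the direct sum of $T_i\otimes E_0$ and copies of $T^{\lambda_i}$. By Lemma \ref{lem:lift}, the sequence $(T^{\rho_i})$ is bounded, and for some $D$
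\[ \|\Phi(T)-\Psi(T)\|\leq C\limsup_{x\to\infty}\|T\chi_{B(x,D)}\|\leq C\|T\|. \]
So $\Phi$ extends, and it is multiplicative by \eqref{eq:mult}. If $q$ is a ghost and $T\in\CC^p[X]$ satisfies $\|T-q\|\leq\varepsilon$, then the middle term is at most $C\varepsilon$. Hence $\|\Phi(q)-\Psi(q)\|\leq2C\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Multiplying $\Phi$ by the projections $1\otimes E_\pm$, which commute with its image, gives two bounded homomorphisms $\Phi_\pm:B^p(X)\to\cQ$. For a ghost $q$ we obtain
\begin{equation}\label{eq:ghost}
\Phi_+(q)=\Psi(q),\qquad\Phi_-(q)=0.
\end{equation}

\section{Non-compact idempotents and Kazhdan projections}

\begin{lemma}\label{lem:nonzero}
If $q\in B^p(X)$ is a non-compact idempotent, then $[\Psi(q)]\neq0$ in $K_0(\cQ)$.
\end{lemma}

\begin{proof}
The operator $T-\bigoplus_iT_i$ is compact for $T\in\CC^p[X]$, and hence for $T=q$. So $\|q_i\|$ does not tend to $0$. Also $\|q_i^2-q_i\|\to0$. The holomorphic functional calculus gives idempotents $q_i'\in\cK_i$ with $\|q_i'-q_i\|\to0$. They have finite rank, and infinitely many are nonzero.

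Suppose $[\Psi(q)]=0$. Then for some $k,l$ an invertible matrix $V$ over $\cQ^+$ conjugates $\Psi(q)\oplus1_k\oplus0_l$ to $0\oplus1_k\oplus0_l$. Lift $V$ to a bounded sequence of matrices $V_i$ over $A_i^+$. For large $i$ these are invertible with uniformly bounded inverses, and
\[ \big\|V_i\big((q_i'\otimes E_0)\oplus1_k\oplus0_l\big)V_i^{-1}-0\oplus1_k\oplus0_l\big\|\to0. \]
Thus $[q_i'\otimes E_0]=0$ in $K_0(A_i)$ for all large $i$.

Since $1<p<\infty$, finite matrices are dense in $\cK_i$. So $A_i$ is the closure of an increasing union of matrix algebras over $\cM_i$, and $K_0(A_i)\cong K_0(\cM_i)$. As $q_i'$ is equivalent in $\cK_i$ to a coordinate projection of the same rank, $[q_i'\otimes E_0]$ corresponds to $\operatorname{rank}(q_i')[E_0]$. Now consider the usual trace on matrices over a group ring, which adds the coefficients of the identity in the diagonal entries. It is a finite sum of matrix coefficients on $\ell^p(W_i)$, so it extends to a bounded trace on $\cM_i$, and its value on $E_0$ is $1$. Hence $q_i'=0$ for all large $i$, a contradiction.
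\end{proof}

The box space is an expander if $|X_i|\to\infty$ and the Cheeger constants of the Cayley graphs $X_i$ are bounded away from $0$. Let $a$ be the operator on $\ell^p(X)$ that replaces a function by its mean on each $X_i$, and let $\omega$ be a rank one idempotent on $\ell^p$. The Kazhdan projection is $q=a\otimes\omega$. The next statement is well known; see \cite{DN} for a much more general construction.

\begin{proposition}\label{prop:kazhdan}
If $X$ is an expander, then $q$ is a non-compact ghost idempotent in $B^p(X)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the Markov operator of the lazy simple random walk on the graphs $X_i$. By the Cheeger inequality \cite{HLW}, these walks have a uniform spectral gap, so $\|\Lambda^n-a\|\to0$ on $\ell^2(X)$. On $\ell^1(X)$ and $\ell^\infty(X)$ we have $\|\Lambda^n-a\|\leq2$. The Riesz-Thorin theorem gives $\|\Lambda^n-a\|\to0$ on $\ell^p(X)$, so $q=\lim_n\Lambda^n\otimes\omega$ lies in $B^p(X)$. It is an idempotent of infinite rank. It is a ghost because $\|a\delta_x\|_p=|X_i|^{1/p-1}\to0$ for $x\in X_i$, and balls of a given radius have bounded cardinality.
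\end{proof}

\section{Main result}

By \eqref{eq:ghost} and Lemma \ref{lem:nonzero}, the homomorphisms $\Phi_+$ and $\Phi_-$ behave differently on a non-compact ghost idempotent. We now show that they are asymptotically conjugate on localization algebras.

\begin{proposition}\label{prop:conj}
For each $R>0$ there is an automorphism $\alpha$ of $\cQ$ such that
\[ \lim_{t\to\infty}\|\alpha\Phi_+(f(t))-\Phi_-(f(t))\|=0\qquad\text{for all }f\in B^p_L(P_R(X)). \]
\end{proposition}

\begin{proof}
Let $M$ bound the cardinality of balls of radius $3R$ in $X$. We may ignore finitely many $i$, so assume that $i>R$ and that \eqref{eq:cocycle} holds with $r=3R$. A simplex with one vertex in $X_i$ then has all its vertices in $X_i$, so $\sum_{u\in X_i}h_u^2=1$ on $\ell^p(X_i,\ell^p)$. Define
\begin{equation}\label{eq:gamma}
\gamma_i=\sum_{x,u\in X_i}\chi_xh_u\otimes s_u(c(x,u)).
\end{equation}
By \eqref{eq:clifford}, the cross terms in $\gamma_i^2$ cancel, and we get
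\[ \gamma_i^2=1,\qquad\gamma_i(1\otimes E_+)=(1\otimes E_-)\gamma_i. \]
The operator $\gamma_i$ is block diagonal over $X_i$, and by \eqref{eq:supports} each block is a sum of at most $M$ contractions. So $\|\gamma_i\|\leq M$. Multiplication by $\gamma_i$ on either side preserves $A_i$. Hence conjugation by $(\gamma_i)$ defines an automorphism $\alpha$ of $\cQ$.

Let $T\in\CC^p[P_R(X)]$ have propagation at most $\varepsilon\in(0,1]$, and write $\rho=\rho_i$. The $(x,y)$ block of $[\gamma_i,T^\rho]$ is the sum over $u\in X_i$ of
\[ \chi_xh_uT\chi_y\otimes s_u(c(x,u))\rho(c(x,y))\;-\;\chi_xTh_u\chi_y\otimes\rho(c(x,y))s_u(c(y,u)). \]
By \eqref{eq:supports}, this term vanishes unless $d(x,y)\leq2R$ and $d(y,u)\leq3R$. In that case \eqref{eq:cov} and \eqref{eq:cocycle} show that the two right-hand tensor factors are equal. The term is then
\[ \chi_x[h_u,T]\chi_y\otimes s_u(c(x,u))\rho(c(x,y)), \]
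which has norm at most $4\varepsilon\|T\|$ by Lemma \ref{lem:comm}. Each block has at most $M$ such terms, and each row and column has at most $M$ nonzero blocks. The Schur test gives
\[ \|[\gamma_i,T^\rho]\|\leq4M^2\varepsilon\|T\|. \]
Since
\[ \gamma_i(1\otimes E_+)T^\rho\gamma_i-(1\otimes E_-)T^\rho=(1\otimes E_-)[\gamma_i,T^\rho]\gamma_i, \]
it follows that $\|\alpha\Phi_+(T)-\Phi_-(T)\|\leq4M^3\varepsilon\|T\|$. This proves the claim for the functions $f$ with values in $\CC^p[P_R(X)]$ and $\prop(f(t))\to0$. These are dense and $\alpha,\Phi_\pm$ are bounded, so the claim holds for all $f$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $X=\square G$ be a box space of a finitely generated group with the $p$-operator norm localization property. If $q\in B^p(X)$ is a non-compact ghost idempotent, then $[q]$ is not in the image of $\mu$.
\end{theorem}

\begin{proof}
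Suppose that $[q]$ comes from $K_0(B^p_L(P_R(X)))$, and take $\alpha$ from Proposition \ref{prop:conj}. Extend $\alpha$ and $\Phi_\pm$ to matrices over the unitizations.

Let $f$ be an idempotent matrix over $B^p_L(P_R(X))^+$. Then $\alpha\Phi_+(f(t))$ and $\Phi_-(f(t))$ are bounded continuous paths of idempotents whose difference tends to $0$. They are similar for large $t$, so
\[ [\alpha\Phi_+(f(0))]=[\Phi_-(f(0))]\quad\text{in }K_0(\cQ^+). \]
The class $[q]$ is a difference of two classes of the form $[f(0)]$. With \eqref{eq:ghost}, this gives
\[ \alpha_*[\Psi(q)]=\alpha_*[\Phi_+(q)]=[\Phi_-(q)]=0. \]
Since $\alpha$ is an automorphism, $[\Psi(q)]=0$. This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main}, Lemma \ref{lem:onl} and Proposition \ref{prop:kazhdan}.

\section{Remarks and an open question}

The group $G$ served only as a covering space of the $X_i$, and the cover may vary with $i$. Suppose instead that the $X_i$ are finite connected graphs of uniformly bounded degree whose girths tend to infinity. Replace $G\to X_i$ by the universal cover, and $N_i$ by its deck group. The girth condition gives \eqref{eq:cocycle} and the injectivity on balls used in Lemma \ref{lem:lift}. Trees have asymptotic dimension at most $1$ uniformly, so the proof of Lemma \ref{lem:onl} gives constants independent of $i$. Nothing else changes, and the conclusion of Theorem \ref{thm:main} holds for these spaces too. For $p=2$ this is due to Willett and Yu \cite{WY12}.

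Norm localization was used only through Lemma \ref{lem:lift}, to make $\Phi$ bounded and to evaluate it on ghosts. We do not know whether it can be dropped.

\begin{question}
Does Theorem \ref{thm:main} hold for box spaces of all finitely generated residually finite groups?
\end{question}

\end{document}
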